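\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\renewcommand{\L}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{DNN Expression Rate Analysis for Correlated Assets:\\ Spectral Accuracy and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
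\maketitle

\begin{abstract}
Deep ReLU networks are known to approximate the price of a maximum option on $d$ independent assets to every algebraic order, with size polynomial in $d$. We study how far this extends to correlated assets. Suppose that the covariance consists of $r$ common factors and a nondegenerate part whose correlations, of any strength, decay exponentially with a distance in $\Z^k$. Then maximum and basket option prices can be approximated uniformly to accuracy $\eps$ with $d^{(3+r)/2}\exp\big((\ln(d/\eps))^{k/(k+1)+o(1)}\big)$ non-zero weights. We prove that sparse tensor product expansions and tree-based low-rank formats cannot attain spectral accuracy on this class. Under the non-uniform exponential time hypothesis, and for networks whose weights are not excessively large, we also prove that the exponent $k/(k+1)$ is optimal and that spectral accuracy with polynomial dependence on $d$ is impossible for arbitrary correlations.
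\end{abstract}

\section{Introduction}

\subsection{Motivation}

The approximation theory of deep neural networks (DNNs) for high-dimensional PDEs has two main branches. In the first, a network emulates a Monte Carlo method. This gives sizes polynomial in the dimension $d$ and in the reciprocal of the accuracy $\eps$. It applies to Black--Scholes equations with arbitrary correlations \cite{GHJW}, the heat equation in the uniform norm \cite{GGJKS}, L\'evy models \cite{GS}, and semilinear equations \cite{HJKN}. The order of convergence is fixed and low. The second branch exploits holomorphy and gives high orders. There, either the bounds deteriorate rapidly with $d$ or the variables must be of decreasing importance \cite{GS,OSZ,SZ}. The assets in a basket need not be ordered in this way.

Elbr\"achter, Grohs, Jentzen, and Schwab \cite{EGJS} showed that both advantages can occur together. For every $n\in\N$ they approximate the price of the European maximum option, uniformly on a cube, with $\mathcal O(d^{2+1/n}\eps^{-1/n})$ weights. Following them, we call such a family of bounds \emph{spectral accuracy without curse of dimensionality}. Their proof writes the price as a short sum of tensor products and needs independent assets, an assumption which they point out is unrealistic. This leaves two questions. Does spectral accuracy survive correlation? If it does, can networks achieve something here that low-rank methods cannot?

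A network $\Phi$ is a finite sequence of affine maps, with the ReLU function applied coordinatewise between them. We also write $\Phi$ for the function it realizes. As in \cite{EGJS}, the depth $\L(\Phi)$ is the number of affine maps and the size $\M(\Phi)$ is the number of non-zero weights, biases included. We let $\B(\Phi)$ be the maximum of $1$ and the absolute values of the weights.

\subsection{Contributions and Main Results}

With the maturity normalized to one, the Black--Scholes equation for a covariance matrix $\Sigma$ and a payoff $\varphi$ is
\[
\partial_tU+\mu\sum_{i=1}^dx_i\partial_iU+\frac12\sum_{i,j=1}^d\Sigma_{ij}x_ix_j\partial_i\partial_jU=0,\qquad U(1,\cdot)=\varphi .
\]
By the Feynman--Kac formula the price $u=U(0,\cdot)$ is
\begin{equation}\label{price}
u(x)=\E\,\varphi(X),\qquad X_i=x_i\exp(\mu-\tfrac12\Sigma_{ii}+Y_i),\qquad Y\sim\mathcal N(0,\Sigma).
\end{equation}

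\begin{setting}[Market model]\label{model}
Fix $k\in\N$, $r\in\N_0$, and $\kappa\ge2$. Let $\mathfrak R_d(k,\kappa)$ be the set of $d\times d$ correlation matrices $R\succeq\kappa^{-1}I$ for which there are distinct sites $p_1,\dots,p_d\in\Z^k$ with
\[
|R_{ij}|\le\kappa\exp(-|p_i-p_j|_1/\kappa).
\]
Let $\Sigma=BB^\top+DRD$, where $R\in\mathfrak R_d(k,\kappa)$, $B\in[-\kappa,\kappa]^{d\times r}$, and $D$ is diagonal with entries $\sigma_i\in[\kappa^{-1},\kappa]$. Let $|\mu|\le\kappa$, and let $\varphi$ be one of the payoffs
\[
\max\{x_1-K_1,\dots,x_d-K_d,0\},\qquad \max\Big\{\sum_{i=1}^dw_ix_i-K,0\Big\},
\]
with $K_i\in[0,\kappa]$, $|w_i|\le\kappa$, and $|K|\le\kappa d$.
\end{setting}

This is an approximate factor model in the sense of \cite{CR}, with residual correlations that decay with distance. It includes sectors of bounded size and stationary autoregressions. By \cite{DMS}, it also includes Gaussian Markov fields on $\Z^k$ whose precision matrix has finite range and bounded condition number. Since $\kappa$ is arbitrary, the correlations need not be weak. All assets may be equally important.

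\begin{theorem}\label{main}
Assume Setting~\ref{model}, let $\eps\in(0,1]$, and put $L=3+\ln(d/\eps)$. There are a constant $C$, depending only on $k,r,\kappa$, and a network $\Gamma$ such that
\begin{enumerate}[(i)]
\item $\L(\Gamma)+\ln\B(\Gamma)\le L^C$,
\item $\M(\Gamma)\le d^{(3+r)/2}\exp\big(CL^{k/(k+1)}(\ln L)^2\big)$, and
\item $\sup_{x\in[0,\kappa]^d}|u(x)-\Gamma(x)|\le\eps$.
\end{enumerate}
In particular, $\M(\Gamma)=\mathcal O(d^{(3+r)/2+1/n}\eps^{-1/n})$ for every $n\in\N$.
\end{theorem}

To our knowledge, this is the first spectral bound with polynomial dependence on $d$ for models of this kind. The underlying result, Proposition~\ref{product}, applies to any product of bounded measurable functions. It therefore also covers low-rank payoffs and the multivariate normal distribution function.

All our lower bounds concern the maximum option with unit strikes and volatilities and $\mu=1/2$, whose price is
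\[
u_R(x)=\E\max\{x_1e^{Z_1}-1,\dots,x_de^{Z_d}-1,0\},\qquad Z\sim\mathcal N(0,R),\quad x\in[0,1]^d.
\]
The first lower bound shows that Theorem~\ref{main} cannot be obtained from a low-rank approximation of the price.

\begin{theorem}\label{rank}
There are $c,\eps_0>0$ with the following property. Let $\eps\in(0,\eps_0]$, $n\ge\ln(1/\eps)$, and $d=n^2$. Let $R\in\mathfrak R_d(2,2)$ have entries $1/8$ between neighbors of the $n\times n$ grid and no other non-zero off-diagonal entries. If $d/3\le|W|\le2d/3$ and
\[
\sup_{x\in[0,1]^d}\Big|u_R(x)-\sum_{j=1}^\varrho v_j\big((x_i)_{i\in W}\big)\,v_j'\big((x_i)_{i\notin W}\big)\Big|\le\eps
\]
for some functions $v_j,v_j'$, then $\varrho\ge\eps^{-c}$.
\end{theorem}

Every binary tree on the $d$ variables has a node whose leaves form such a set $W$. Hence tensor trains and hierarchical Tucker tensors in the asset variables need rank $\eps^{-c}$, whatever the ordering or the tree. Expansions in tensor products, such as sparse grids and sparse polynomials, need $\eps^{-c}$ terms. This happens already for $d\approx(\ln(1/\eps))^2$, where Theorem~\ref{main} gives networks of size $\eps^{-o(1)}$. Upper bounds on tensor train ranks of Gaussian densities, under assumptions on the off-diagonal blocks of the precision matrix, are given in \cite{RDGS}.

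For lower bounds on networks we use the non-uniform exponential time hypothesis:
\begin{quote}
(NETH) There is $c_0>0$ such that satisfiability of 3-CNF formulas with $n$ clauses cannot be decided by Boolean circuits of size $\mathcal O(2^{c_0n})$.
\end{quote}
Counting clauses or variables is equivalent here, by the sparsification lemma \cite{IPZ}. Let $\cost(R,\eps)$ be the infimum of $\M(\Phi)+\ln\B(\Phi)$ over all networks with $\sup_{[0,1]^d}|u_R-\Phi|\le\eps$. These networks may have any depth and may depend on $R$ in an arbitrary way.

\begin{theorem}\label{lower}
Assume NETH.
\begin{enumerate}[(i)]
\item Let $k\in\N$ and $0<\beta<k/(k+1)$. There is no $C$ such that $\cost(R,\eps)\le Cd^C\exp(C(\ln(1/\eps))^\beta)$ for all $d$, all $\eps\in(0,1]$, and all $R\in\mathfrak R_d(k,2)$.
\item There is $c>0$ for which there is no $C$ such that $\cost(R,\eps)\le Cd^C\eps^{-c}$ for all $d$, all $\eps\in(0,1]$, and all $d\times d$ correlation matrices $R\succeq\frac12I$.
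\end{enumerate}
\end{theorem}

By Theorem~\ref{main}, the bound in (i) does hold for every $\beta>k/(k+1)$. So the exponent is optimal, and by (ii) some restriction on the correlations is necessary.

The proof of Theorem~\ref{main} reduces the price to expectations of products of functions of single assets. Such an expectation is either negligible or determined by interactions of total length $\mathcal O(L\ln L)$. There are too many such interactions to list, but they can be summed using shifted partitions of the lattice.

Several tools come from other fields. Approximation by analytic continuation of a truncated logarithm is Barvinok's method \cite{Barvinok,PR}. Lemma~\ref{local} is the finite lattice method of de Neef and Enting \cite{dNE}. Shifted partitions go back to Baker \cite{Baker}, and our use of them is closest to Zbarsky's enumeration of self-avoiding walks \cite{Zbarsky}. The distinction between large and small total variance resembles the one in \cite{GKM}. Barvinok's method normally requires a region free of zeros. We avoid that requirement by taking the logarithm only formally, in a second variable, and by controlling that variable with a Gaussian H\"older inequality \cite{CDP}. This is what allows strong correlations. The lower bounds for networks rest on the observation that a complex zero of the normal distribution function turns option prices into counts of perfect matchings.

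\subsection{Outline}

Section~\ref{s:formula} reduces option prices to Gaussian product expectations, and Section~\ref{s:reg} establishes their regularity. Section~\ref{s:quad} treats quadrature and the truncated expansion. Section~\ref{s:calc} collects the required network calculus. Sections~\ref{s:prod} and~\ref{s:main} prove the upper bounds, and Section~\ref{s:lower} proves the lower bounds. Four technical proofs are in the appendix.

Throughout, $C$ and $c$ are positive constants that depend at most on $k,r,\kappa$ and may change from line to line. We write $[t^n]F$ for a Taylor coefficient and $R[S]$ for a principal submatrix. The norm $\|\cdot\|$ is the operator norm, and $\xi$ is a standard normal variable.

\section{Derivative Pricing with Correlated Assets}\label{s:formula}

For measurable $h_1,\dots,h_d\colon\R\to\C$ with $|h_i|\le1$, define
\begin{equation}\label{Psi}
\Psi(y)=\E\prod_{i=1}^dh_i(y_i+\sigma_iZ_i),\qquad Z\sim\mathcal N(0,R).
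\end{equation}
Both option prices are integrals of such a function over $r+1$ parameters.

\begin{prop}\label{formula}
Assume Setting~\ref{model} and let $T\ge4$. There are functions $h_i$ as above, an affine function $\alpha$ with coefficients bounded by $Cde^T$, a complex measure $\nu$ on $[-T,T]^{r+1}$ of total variation at most $e^T$, and a holomorphic map $v\colon\{s\in\C^{r+1}:|\Im s|_\infty<1\}\to\C^d$ such that
\begin{enumerate}[(i)]
\item $v([-T,T]^{r+1})\subseteq[-CT,CT]^d$ and $|\Im v(s)|_\infty\le C|\Im s|_\infty$, and
\item for every $x\in(0,\kappa]^d$, with $\ln x$ taken coordinatewise,
\[
\Big|u(x)-\alpha(x)-\Re\int\Psi(\ln x+v(s))\,\nu(ds)\Big|\le Cd^2e^{-T}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{formula}]
Write $Y=B\zeta+DZ$, where $\zeta$ has the standard normal law $\gamma$ on $\R^r$ and is independent of $Z$. Put $s=(s_0,\zeta)$ and $b_i(\zeta)=\mu-\frac12\Sigma_{ii}+(B\zeta)_i$. Note that $\E X_i^2\le C$.

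For the maximum option we have, as in \cite[Section~2]{EGJS},
\[
u(x)=\int_0^\infty\Big(1-\E\prod_i\mathbf 1\{X_i\le K_i+\omega\}\Big)\,d\omega .
\]
Restricting $\omega$ to $[e^{-T},e^T]$ changes the integral by at most $e^{-T}(1+\sum_i\E X_i^2)$. Substitute $\omega=e^{s_0}$ and take
\[
h_i=\mathbf 1_{(-\infty,0]},\quad v_i(s)=b_i(\zeta)-\ln(K_i+e^{s_0}),\quad \nu(ds)=-e^{s_0}ds_0\,\gamma(d\zeta),\quad\alpha=e^T-e^{-T}.
\]
Property (i) holds because $|\arg(K_i+e^{s_0})|\le|\Im s_0|$.

For the basket option put $V=\sum_iw_iX_i-K$ and use
\[
\max\{V,0\}=\frac V2+\frac1\pi\int_0^\infty\frac{1-\cos(\omega V)}{\omega^2}\,d\omega .
\]
The same restriction of $\omega$ changes the expectation by at most $e^{-T}(1+\E V^2)\le Cd^2e^{-T}$. Take
\[
h_i(y)=\exp(\ii w_ie^y),\quad v_i(s)=b_i(\zeta)+s_0,\quad \nu(ds)=-\tfrac1\pi\exp(-s_0-\ii Ke^{s_0})\,ds_0\,\gamma(d\zeta),
\]
and $\alpha(x)=\frac12\E V+(e^T-e^{-T})/\pi$.

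In both cases, restricting $\zeta$ to $[-T,T]^r$ adds an error of at most $2re^{T-T^2/2}\le2re^{-T}$.
\end{proof}

\section{Regularity of Gaussian Product Expectations}\label{s:reg}

We will let the correlations become complex. For an invertible complex symmetric $m\times m$ matrix $Q$ put
\[
\gamma_Q(y)=(2\pi)^{-m/2}(\det Q)^{-1/2}\exp(-\tfrac12y^\top Q^{-1}y).
\]

\begin{lemma}\label{complex}
Let $\lambda>0$, let $Q_0\succeq\lambda I$ be real, let $Q$ be complex symmetric with $\|Q-Q_0\|\le\lambda/4$, and let $v\in\R^m$. Then $Q$ is invertible and
\[
\int_{\R^m}|\gamma_{Q_0}(y+\ii v)|\,dy\le e^{|v|^2/(2\lambda)},\qquad
\int_{\R^m}|\gamma_Q(y+\ii v)|\,dy\le2^{m/2}e^{|v|^2/\lambda}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{complex}]
The change of variables by $Q_0^{1/2}$ reduces the claim to $Q_0=I$ and $\lambda=1$. The first bound is then immediate. For the second, $|\det Q|\ge(3/4)^m$ and $\|Q^{-1}-I\|\le1/3$. Hence
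\[
\Re\big[(y+\ii v)^\top Q^{-1}(y+\ii v)\big]\ge\tfrac23|y|^2-\tfrac43|v|^2,
\]
and integration gives the bound.
\end{proof}

In particular, the function in \eqref{Psi} is entire. Since $DRD\succeq\kappa^{-3}I$, it satisfies
\begin{equation}\label{entire}
|\Psi(y+\ii v)|\le\exp(\kappa^3|v|^2/2),\qquad y,v\in\R^d.
\end{equation}

\begin{setting}[Normalized products]\label{norm}
Let $R\in\mathfrak R_d(k,\kappa)$ and $Z\sim\mathcal N(0,R)$. Let $g_i\colon\R\to\C$, $1\le i\le d$, be measurable with $|g_i|\le1$. Put
\[
f_i=g_i-1,\qquad a_i=1-|\E g_i(\xi)|^2,\qquad a=\sum_{i=1}^da_i,\qquad F(t)=\E\prod_{i=1}^d(1+tf_i(Z_i)).
\]
Assume that $|\E f_i(\xi)|\le5a_i$ for all $i$.
\end{setting}

We want to approximate $F(1)=\E\prod_ig_i(Z_i)$. The last assumption will be arranged by multiplying each factor by a number of modulus one.

We use the following inequality \cite[Theorem~1(i)]{CDP}. If $Z'$ is a centered Gaussian vector whose coordinates have variance $\varsigma$ and whose covariance is at most $q\varsigma I$, then all measurable $\psi_i\ge0$ satisfy
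\begin{equation}\label{holder}
\E\prod_i\psi_i(Z_i')\le\prod_i\big(\E\,\psi_i(Z_i')^q\big)^{1/q}.
\end{equation}

\begin{lemma}\label{activity}
Assume Setting~\ref{norm}. Then
\begin{enumerate}[(i)]
\item $|F(1)|\le e^{-ca}$, and
\item $|F(t)|\le e^{Ca}$ for all $t\in\C$ with $|t|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{activity}]
Let $q=2\kappa\sum_{p\in\Z^k}e^{-|p|_1/\kappa}\ge2$. Bounding the row sums of $R$ gives $R\preceq(q/2)I$.

For (i), put $\varsigma=1-1/(2\kappa)\ge1/2$ and write $Z=Z'+\sqrt{1-\varsigma}\,Z''$ with $Z''$ standard normal and independent of $Z'$. The covariance of $Z'$ is $R-(1-\varsigma)I\preceq q\varsigma I$. Let $\psi_i(y)=|\E g_i(y+\sqrt{1-\varsigma}\,\xi)|\le1$. The passage from $g_i$ to its conditional expectation multiplies the squared norm of the $n$th Hermite component by $\varsigma^n$. Therefore
\[
\E\,\psi_i(Z_i')^q\le\E\,\psi_i(Z_i')^2\le(1-a_i)+\varsigma a_i=1-\frac{a_i}{2\kappa}.
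\]
Since $|F(1)|\le\E\prod_i\psi_i(Z_i')$, inequality \eqref{holder} gives (i).

For (ii), $|g_i|\le1$ implies $\E|f_i(\xi)|^2\le-2\Re\E f_i(\xi)\le10a_i$. Taylor's theorem gives $|1+w|^q\le1+q\Re w+C|w|^2$ for $|w|\le4$. Thus $\E|1+tf_i(\xi)|^q\le1+Ca_i$ for $|t|\le2$. Apply \eqref{holder} to $Z$.
\end{proof}

Next we interpolate between independent and correlated assets. An \emph{edge} is a pair $e=\{i,j\}$ with $i\ne j$. Put $|e|=|p_i-p_j|_1$ and $R_e=R_{ij}$. Define $R(z)$ to have unit diagonal and off-diagonal entries $z^{|e|}R_e$. For $W\subseteq\{1,\dots,d\}$ let
\[
F^W(t,z)=\sum_{S\subseteq W}t^{|S|}\int_{\R^S}\prod_{i\in S}f_i(y_i)\,\gamma_{R(z)[S]}(y)\,dy,\qquad
\log F^W(t,z)=\sum_{n\ge1}\Lambda_n^W(z)t^n .
\]
The term for $S=\emptyset$ is $1$, and the logarithm is a formal power series in $t$. We omit $W$ when it is the full index set. Thus $F(t,1)=F(t)$.

A \emph{multigraph} on $W$ is a family $\mathbf n=(n_e)$ of nonnegative integers indexed by the edges in $W$. The degree of $i$ is $\deg_{\mathbf n}i=\sum_{e\ni i}n_e$. With $\mathrm{He}_n$ the monic Hermite polynomials, put
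\[
\hat f_i(n)=\E[f_i(\xi)\mathrm{He}_n(\xi)],\qquad \chi_i(n)=\mathbf 1_{\{n=0\}}+t\hat f_i(n).
\]

\begin{lemma}\label{holo}
Assume Setting~\ref{norm}. There is $\eta>0$, depending only on $k,\kappa$, such that the following hold on $\Omega=\{z\in\C:\operatorname{dist}(z,[0,1])<\eta\}$.
\begin{enumerate}[(i)]
\item The functions $F^W(t,\cdot)$ and $\Lambda_n^W$ are holomorphic, and $|\Lambda^W_n|\le2(6|W|)^n$.
\item The Taylor series of $F^W$ at $z=0$ is
\begin{equation}\label{kibble}
F^W(t,z)=\sum_{\mathbf n}\omega(\mathbf n)\prod_{i\in W}\chi_i(\deg_{\mathbf n}i),\qquad \omega(\mathbf n)=\prod_e\frac{(z^{|e|}R_e)^{n_e}}{n_e!},
\end{equation}
where the sum is over all multigraphs on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{holo}]
For $x\in[0,1]$, the kernel $x^{|p-p'|_1}$ on $\Z^k$ is a product of autoregressive correlation kernels. It is therefore positive semidefinite with unit diagonal. Applying Schur's product theorem to this kernel and $R-\kappa^{-1}I$ gives $R(x)\succeq\kappa^{-1}I$. If $|z-x|<\eta$, row sums give
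\[
\|R(z)-R(x)\|\le\eta\kappa\sum_{p\in\Z^k}|p|_1(1+\eta)^{|p|_1}e^{-|p|_1/\kappa}\le\frac1{4\kappa}
\]
for small $\eta$. The same bounds hold for principal submatrices. As $\Omega$ is convex, $\det R(z)[S]$ has a holomorphic square root on $\Omega$ which is positive on $[0,1]$. We use this root.

By Lemma~\ref{complex} and $|f_i|\le2$, the integral indexed by $S$ is holomorphic on $\Omega$ and bounded by $3^{|S|}$. Each $\Lambda_n^W$ is a polynomial in these integrals. For $W\neq\emptyset$ and $|t|\le1/(6|W|)$ we have $|F^W-1|\le e^{1/2}-1$, so $|\log F^W|\le2$. Cauchy's estimate in $t$ proves (i).

Part (ii) is Kibble's expansion \cite{Kibble}. Differentiating $\gamma_Q$ in the pair of entries $Q_{ij}=Q_{ji}$ has the same effect as applying $\partial_{y_i}\partial_{y_j}$. At $Q=I$, the derivative of multi-order $\mathbf n$ is therefore $\gamma_I(y)\prod_i\mathrm{He}_{\deg_{\mathbf n}i}(y_i)$; the signs cancel because the degrees have an even sum. Integrate and sum over $S$.
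\end{proof}

\section{Quadrature and Truncated Expansions}\label{s:quad}

We begin with two standard estimates, which are proved in the appendix.

\begin{lemma}\label{interp}
Let $0<\delta\le\tau\le\rho/2$, and let $\ell_1,\dots,\ell_J$ be the Lagrange polynomials for the nodes $j\delta/J$, $1\le j\le J$. If $g$ is holomorphic and bounded by $X$ on $\{|z|<\rho\}$, then for $|z|\le\tau$
\[
\Big|g(z)-\sum_jg(j\delta/J)\ell_j(z)\Big|\le2X(4\tau/\rho)^J,\qquad\sum_j|\ell_j(z)|\le(12\tau/\delta)^J .
\]
\end{lemma}

\begin{lemma}\label{quad}
Let $T\ge1$, $\delta\in(0,1]$, $J\in\N$, and let $\nu$ be a complex measure on $[-T,T]^{r+1}$ of total variation $|\nu|$. There are at most $(CTJ/\delta)^{r+1}$ nodes $s_j\in[-T,T]^{r+1}$ and weights $\omega_j\in\C$ with $\sum_j|\omega_j|\le C^J|\nu|$ such that
\[
\Big|\int g\,d\nu-\sum_j\omega_jg(s_j)\Big|\le C2^{-J}X|\nu|
\]
for every $g$ that is holomorphic and bounded by $X$ on $\{|\Im s|_\infty<\delta\}$.
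\end{lemma}

We now return to Setting~\ref{norm}. A \emph{wall} is a hyperplane $\{x\in\R^k:x_l=m+\frac12\}$ with $1\le l\le k$ and $m\in\Z$. The endpoints of an edge $e$ are separated by exactly $|e|$ walls. We may thus refine \eqref{kibble} by giving each wall $H$ its own variable $z_H$ and replacing $z^{|e|}$ by the product of the variables of these walls. Setting every $z_H=z$ recovers \eqref{kibble}.

\begin{lemma}\label{local}
For each $j\in\N_0$ there is a list of at most $2^kd(j+1)^k$ index sets $W$ with signs, depending only on $j$ and the sites, such that $|W|\le(j+1)^k$ and
\[
\Lambda_n(z)\equiv\sum_W\pm\Lambda_n^W(z)\pmod{z^{j+1}}\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{local}]
Put $\Delta^S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\log F^{S'}$, so that $\log F^W=\sum_{\emptyset\ne S\subseteq W}\Delta^S$. Suppose a wall $H$ splits $S$ into nonempty parts $S_1,S_2$. At $z_H=0$ we have $F^{S'}=F^{S'\cap S_1}F^{S'\cap S_2}$ for every $S'\subseteq S$, and the alternating sum $\Delta^S$ vanishes. So $z_H$ divides $\Delta^S$. Modulo $z^{j+1}$, therefore, only sets $S$ of $\ell^\infty$-diameter at most $j$ contribute.

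For $m\in\Z^k$ and $\theta\in\{0,1\}^k$ let $W(m,\theta)$ consist of the indices with sites in $\prod_l[m_l+\theta_l,m_l+j]$. If $S\ne\emptyset$ has diameter at most $j$, then
\[
\sum_m\sum_\theta(-1)^{|\theta|_1}\mathbf 1\{S\subseteq W(m,\theta)\}=\sum_m\prod_{l=1}^k\mathbf 1\Big\{\min_{i\in S}(p_i)_l=m_l\Big\}=1 .
\]
The nonempty sets $W(m,\theta)$, with signs $(-1)^{|\theta|_1}$, form the required list.
\end{proof}

The Taylor series in $z$ need not converge at $z=1$, so we change variables. Let
\[
\psi(w)=-\tfrac\eta4\log\big(1-(1-e^{-4/\eta})w\big).
\]
Then $\psi(0)=0$ and $\psi(1)=1$. On $|w|\le1$ we have $-\frac\eta4\ln2\le\Re\psi\le1$ and $|\Im\psi|\le\pi\eta/8$. Hence, for some $\rho>1$ depending only on $\eta$, the function $\psi$ is holomorphic near $\{|w|\le\rho\}$ and maps this disc into $\Omega$. For $M,N\in\N$ define
\begin{equation}\label{P}
\tilde\Lambda_n=\sum_{j=0}^N[w^j]\Lambda_n(\psi(w)),\qquad P=\sum_{m=0}^M[t^m]\exp\Big(\sum_{n=1}^M\tilde\Lambda_nt^n\Big).
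\end{equation}

\begin{prop}\label{trunc}
Assume Setting~\ref{norm} and let $L\ge3+\ln d$. There are $a_*\le CL$ and integers $M\le N\le CL\ln L$, depending only on $L,k,\kappa$, such that
\begin{enumerate}[(i)]
\item $|F(1)|\le e^{-L}$ if $a\ge a_*$, and
\item $|F(1)-P|\le e^{-L}$ if $a\le a_*+1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{trunc}]
Lemma~\ref{activity}(i) gives (i) with $a_*=L/c$. Now let $a\le a_*+1$. By Lemma~\ref{activity}(ii), $|[t^m]F|\le2^{-m}e^{CL}$. We can therefore choose $M\le CL$ with $\sum_{m>M}|[t^m]F|\le\frac12e^{-L}$.

Since $\psi(0)=0$, Lemma~\ref{local} expresses $[w^j]\Lambda_n(\psi(w))$ through the sets in the $j$th list. Lemma~\ref{holo}(i) and Cauchy's estimate then give
\[
\big|[w^j]\Lambda_n(\psi(w))\big|\le2^{k+1}d(j+1)^k\big(6(j+1)^k\big)^n\rho^{-j}\le d(Cn)^{Cn}\rho^{-j/2}.
\]
The Taylor series of $\Lambda_n\circ\psi$ converges at $w=1$ to $\Lambda_n(1)$. Consequently the polynomial $E(t)=\sum_{n\le M}(\tilde\Lambda_n-\Lambda_n(1))t^n$ satisfies
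\[
\|E\|_1\le d(CM)^{CM}\rho^{-N/2},
\]
where $\|\cdot\|_1$ is the sum of the moduli of the coefficients. This norm is submultiplicative. The exponential in \eqref{P} equals $F(t)e^{E(t)}$ modulo $t^{M+1}$, and so
\[
\Big|P-\sum_{m\le M}[t^m]F\Big|\le\|F\|_1\big(e^{\|E\|_1}-1\big)\le2e^{CL}\big(e^{\|E\|_1}-1\big).
\]
For $N=\lceil C'L\ln L\rceil$ with $C'$ large enough, this is at most $\frac12e^{-L}$.
\end{proof}

It remains to evaluate $P$ cheaply. An \emph{arithmetic circuit} consists of layers of gates. Each gate is an affine combination of gates in the preceding layer, or a product of two of them. Its size is the total number of gates and wires. We abbreviate
\[
\mathcal E(L)=\exp\big(CL^{k/(k+1)}(\ln L)^2\big),
\]
again with a generic constant $C$.

\begin{prop}\label{circuit}
Let $L,M,N$ be as in Proposition~\ref{trunc}. There is an arithmetic circuit, depending only on $R$, the sites, and $L,k,\kappa$, which computes $P$ from the numbers $\hat f_i(n)$, $n\le N$. It has at most $C\ln L$ layers, size at most $d\,\mathcal E(L)$, and coefficients bounded by $\exp(L^C)$.
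\end{prop}

\begin{proof}[Proof of Proposition~\ref{circuit}]
Fix a set $W$ from Lemma~\ref{local} with $j=N$. We first compute $F^W$ modulo $t^{M+1}$ and $z^{N+1}$.

Let $b=\lceil N^{1/(k+1)}\rceil$. Give the wall $\{x_l=m+\frac12\}$ the color $m\bmod b$, and give all walls of color $s$ the same variable $z_s$. We work in the ring $\mathcal A$ of polynomials in $t,z_0,\dots,z_{b-1}$ modulo the monomials of degree greater than $M$ in $t$ or of total degree greater than $N$ in the $z_s$. Its dimension is at most $(N+1)^{b+1}$. Multigraphs with a vertex of degree greater than $N$ contribute zero in $\mathcal A$, so we may set $\chi_i(n)=0$ for $n>N$.

The walls of color $s$ divide $W$ into cells of at most $b^k$ sites. Call an edge \emph{external} if it joins different cells. The monomial of an external edge contains $z_s$. Let $F_s\in\mathcal A$ be the part of \eqref{kibble} formed by multigraphs with at most $N/b$ external edges, counted with multiplicity.

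Every monomial of $\mathcal A$ has degree at most $N/b$ in some $z_s$. For that $s$, its coefficients in $F^W$ and in $F_s$ agree. So all the required coefficients of $F^W$ can be read off from $F_0,\dots,F_{b-1}$.

Once the external edges are fixed, the rest of the sum factorizes over the cells:
\begin{equation}\label{cells}
F_s=\sum_{\mathbf n'}\omega(\mathbf n')\prod_{\text{cells }S}\ \sum_{\mathbf m\in\{0,\dots,N\}^S}\omega_{S,\mathbf m}\prod_{i\in S}\chi_i(m_i+\deg_{\mathbf n'}i).
\end{equation}
Here $\mathbf n'$ runs over the multigraphs consisting of at most $N/b$ external edges. The element $\omega_{S,\mathbf m}\in\mathcal A$ is the sum of $\omega(\mathbf n)$ over the multigraphs on $S$ with degree sequence $\mathbf m$. Both $\omega(\mathbf n')$ and $\omega_{S,\mathbf m}$ are independent of the inputs. Their coefficients are bounded by $\exp(|W|^2)$ because $|R_e|\le1$.

There are at most $(|W|^2+1)^{N/b}$ choices of $\mathbf n'$, and at most $(N+1)^{b^k}$ choices of $\mathbf m$ in each cell. A multiplication in $\mathcal A$ takes two layers and size $C(\dim\mathcal A)^2$. Each product in \eqref{cells} has at most $|W|+1$ factors and is evaluated by a balanced binary tree. Thus $F^W$ is computed in $C\ln N$ layers with size
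\[
N^{C(N/b+b^k)}\le\exp\big(CN^{k/(k+1)}\ln N\big)\le\mathcal E(L).
\]

Now identify all $z_s$ with $z$, and compute $\log F^W$ modulo $t^{M+1}$ and $z^{N+1}$ as $\sum_{m=1}^M(-1)^{m-1}(F^W-1)^m/m$. Do this for each of the at most $2^kd(N+1)^k$ sets $W$. By Lemma~\ref{local}, each $\tilde\Lambda_n$ is a linear combination of the resulting coefficients. The weights of this combination are, up to sign, sums of Taylor coefficients of $\psi^m$ with $m\le N$, and are bounded by $C^{N}$. Finally, evaluate \eqref{P} using the first $M+1$ terms of the exponential series. These steps add $C\ln N$ layers and size $dN^C$.
\end{proof}

\section{ReLU DNN Calculus}\label{s:calc}

We use the following facts from \cite[Lemmas~5.3, 5.4, and~6.2]{EGJS} and the constructions given there.
\begin{itemize}
\item Composing two networks adds their depths and at most doubles the sum of their sizes.
\item Running networks in parallel gives the largest of their depths. The size is at most twice the sum of their sizes plus four times the depth times the number of outputs. Neither operation increases the weight bound $\B$.
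\item For $X\ge2$ and $\eta\in(0,1)$, multiplication on $[-X,X]^2$ is approximated within $\eta$ by a network of size and depth $\mathcal O(\ln(X/\eta))$, with weights $\mathcal O(X^2)$. This is Yarotsky's construction \cite{Yarotsky}.
\end{itemize}
Complex numbers are represented by pairs of reals. The next two consequences are proved in the appendix.

\begin{lemma}\label{emulate}
Consider an arithmetic circuit with $m\ge1$ layers and size $S$, whose coefficients and inputs are bounded by $X\ge2$. Let $\eta\in(0,1)$ and $T=C^m\ln(SX/\eta)$. Then the outputs are bounded by $e^T$. Moreover, there is a network $\Phi$ with $\M(\Phi)\le ST$ and $\L(\Phi)+\ln\B(\Phi)\le T$ that reproduces them within $\eta$, even if its inputs are perturbed by at most $e^{-T}$.
\end{lemma}

\begin{lemma}\label{univariate}
Let $X\ge2$ and $\eta\in(0,1)$. Let $g$ be continuous on a compact subinterval of $[-X,X]$ that is partitioned into $q$ intervals of length at least $1/X$. Suppose that from each of these intervals $g$ extends holomorphically, with bound $X$, to the concentric disc whose radius is twice the length of the interval. Put $T=(\ln(3qX/\eta))^C$. Then $g$ is approximated uniformly within $\eta$ by a network $\Phi$ with $\M(\Phi)\le qT$ and $\L(\Phi)+\ln\B(\Phi)\le T$.
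\end{lemma}

\section{Expression Rates for Gaussian Product Expectations}\label{s:prod}

The following result takes the place of the tensor product construction of \cite{EGJS}. It assumes no regularity of the factors.

\begin{prop}\label{product}
Let $R\in\mathfrak R_d(k,\kappa)$ and $\sigma_i\in[\kappa^{-1},\kappa]$, let $\Psi$ be as in \eqref{Psi}, and let $L\ge3+\ln d$. There is a network $\Phi$ such that
\begin{enumerate}[(i)]
\item $\L(\Phi)+\ln\B(\Phi)\le L^C$,
\item $\M(\Phi)\le d\,\mathcal E(L)$, and
\item $\sup_{y\in[-L,L]^d}|\Psi(y)-\Phi(y)|\le2e^{-L}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{product}]
We first normalize the factors. The functions $m_i(y)=\E h_i(y+\sigma_i\xi)$ are entire, with $|m_i(z)|\le\exp(\kappa^2(\Im z)^2/2)$. Partition $[-L,L]$ into at most $CL$ intervals of a common length $\ell\in[c,1/2]$. By Cauchy's estimate we can choose $\ell$ so small that every $m_i$ stays within $1/4$ of its value at the midpoint on each concentric disc of radius $2\ell$. Call an interval \emph{good} for $i$ if $|m_i|\ge1/2$ at its midpoint.

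Define a continuous function $\vartheta_i\colon[-L,L]\to\R$ from left to right, with $|\vartheta_i(-L)|\le\pi$. On a good interval it is a branch of $\arg m_i$. On any other interval it is affine, with an increment of modulus at most $\pi$ chosen to match the next interval if that one is good. Then $|\vartheta_i|\le CL$. On each disc $\vartheta_i$ has a holomorphic extension with $|\vartheta_i|\le CL$ and $|\Im\vartheta_i|\le C$. For a good interval this extension is
\[
\frac1{2\ii}\Big(\log m_i(z)-\overline{\log m_i(\bar z)}\Big).
\]

Given $y\in[-L,L]^d$, put $g_i=e^{-\ii\vartheta_i(y_i)}h_i(y_i+\sigma_i\,\cdot\,)$. Then $a_i=1-|m_i(y_i)|^2$. If $y_i$ lies in a good interval, $|\E f_i(\xi)|=1-|m_i(y_i)|\le a_i$. Otherwise $|m_i(y_i)|\le3/4$, and $|\E f_i(\xi)|\le2\le5a_i$. So Setting~\ref{norm} applies, and
\[
\Psi(y)=e^{\ii\vartheta}F(1),\qquad\vartheta=\sum_i\vartheta_i(y_i).
\]
Let $\beta$ be the piecewise linear function equal to $1$ on $(-\infty,a_*]$, equal to $0$ on $[a_*+1,\infty)$, and affine in between. Proposition~\ref{trunc} gives
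\begin{equation}\label{cut}
\big|\Psi(y)-e^{\ii\vartheta}\beta(a)P\big|\le\beta(a)|F(1)-P|+(1-\beta(a))|F(1)|\le e^{-L}.
\end{equation}

We now emulate $e^{\ii\vartheta}\beta(a)P$. Gaussian integration by parts shows that
\[
\hat f_i(n)=e^{-\ii\vartheta_i(y_i)}\sigma_i^nm_i^{(n)}(y_i)-\mathbf 1_{\{n=0\}}.
\]
As a function of $y_i$ this is continuous, and it extends to each disc with bound $Cn!$ by Cauchy's estimate. Likewise $a_i$ extends as $1-m_i(z)\overline{m_i(\bar z)}$. For any fixed $C'$, Lemma~\ref{univariate} therefore approximates all $\vartheta_i$, $a_i$, and $\hat f_i(n)$ with $n\le N$ within $\exp(-L^{C'})$, with total size $dL^{C}$.

The same lemma, applied with unit intervals in $[-CdL,CdL]$, approximates the map $\vartheta\mapsto e^{\ii\vartheta}$ with size $dL^C$. The function $\beta$ is a network. Proposition~\ref{circuit} and Lemma~\ref{emulate} show that $|P|\le\exp(L^C)$ on the whole cube. They also give a network of size $d\,\mathcal E(L)$ approximating $P$; note that $C^m\le L^{C}$ for $m\le C\ln L$.

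Take $C'$ large and multiply the three approximations by a last application of Lemma~\ref{emulate}. The result is within $e^{-L}$ of $e^{\ii\vartheta}\beta(a)P$, and \eqref{cut} gives (iii). We have composed a bounded number of stages, each satisfying (i) and (ii).
\end{proof}

\section{DNN Expression Rates for Correlated Maximum and Basket Options}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Both payoffs are $\kappa$-Lipschitz for the $\ell^1$-norm. Hence replacing $x$ by $\bar x=(\max\{x_i,e^{-T}\})_i$ changes $u$ by at most $Cde^{-T}$. Choose $4\le T\le CL$ so that this error and the error in Proposition~\ref{formula} add up to at most $\eps/4$.

Put $\delta=d^{-1/2}$. By \eqref{entire} and Proposition~\ref{formula}(i), the function $s\mapsto\Psi(\ln\bar x+v(s))$ is holomorphic and bounded by $C$ on $\{|\Im s|_\infty<\delta\}$, uniformly in $x$. Lemma~\ref{quad} with a suitable $J\le CL$ gives at most $d^{(r+1)/2}L^C$ nodes $s_j$, and weights with $\sum_j|\omega_j|\le e^{CL}$, such that
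\begin{equation}\label{sum}
\sup_{x\in[0,\kappa]^d}\Big|u(x)-\alpha(\bar x)-\Re\sum_j\omega_j\Psi(\ln\bar x+v(s_j))\Big|\le\frac\eps2 .
\end{equation}

Let $L'=C'L$ with a large constant $C'$. Cover $[e^{-T},\kappa]$ by consecutive intervals whose endpoints have ratio $5/4$. Lemma~\ref{univariate} then approximates the logarithm within $e^{-L'}$ with size $L^C$. Apply this network to each $\bar x_i$, add $v(s_j)$, and feed the result into a copy of the network from Proposition~\ref{product} with parameter $L'$. For large $C'$ these arguments lie in $[-L',L']^d$.

By \eqref{entire} and Cauchy's estimate, the first partial derivatives of $\Psi$ are bounded by $C$ on $\R^d$. So each value of $\Psi$ in \eqref{sum} is obtained within $Cde^{-L'}$. For large $C'$ the weighted sum of these errors is at most $\eps/2$. Forming the linear combination in \eqref{sum} gives a network with properties (i) and (iii). Its size is at most $d^{(r+1)/2}L^C\cdot d\,\mathcal E(L')$, which gives (ii).

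The last assertion follows because $CL^{k/(k+1)}(\ln L)^2-L/n$ is bounded above for each $n$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

Let $\mathsf N$ be the standard normal distribution function, and let $\mathsf N_R$ be the distribution function of $\mathcal N(0,R)$. We first recover $\mathsf N_R$ from two option prices.

\begin{lemma}\label{cdf}
Let $R$ be a correlation matrix and $h\in(0,1]$. Let $b\in[0,\infty]^d$ have $m$ finite entries, and put $x_i=e^{-b_i}$. Then
\[
\Big|\mathsf N_R(b)-1-\frac{(1+h)u_R(x/(1+h))-u_R(x)}h\Big|\le mh .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cdf}]
With $V=\max_ix_ie^{Z_i}$ we have $Ku_R(x/K)=\E\max\{V-K,0\}$. One plus the difference quotient is therefore $h^{-1}\int_1^{1+h}\mathbb P(V\le K)\,dK$. Now use $\mathbb P(V\le1)=\mathsf N_R(b)$ and $\mathbb P(1<V\le1+h)\le mh$.
\end{proof}

\subsection{Low-rank formats}

\begin{proof}[Proof of Theorem~\ref{rank}]
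At least $n/3$ grid edges join $W$ to its complement. Indeed, if fewer than $n/3$ rows contain such an edge, then one row lies in $W$ and another in its complement, so every column contains such an edge. For any integer $q\le n/100$ we can greedily choose $q$ of these edges so that endpoints of different chosen edges are distinct and non-adjacent. Each choice excludes at most $32$ edges.

Let $b_i\in\{\infty,0\}$ at the $2q$ endpoints and $b_i=\infty$ elsewhere. Arrange the values $\mathsf N_R(b)$ in a $2^q\times2^q$ matrix, with rows indexed by the choices in $W$ and columns by the other choices. The $q$ pairs are independent, so this matrix is the Kronecker power $A^{\otimes q}$ of
\[
A=\begin{pmatrix}1&\frac12\\[2pt]\frac12&\frac14+\frac{\arcsin(1/8)}{2\pi}\end{pmatrix}.
\]
The matrix $A$ is invertible. Let $\varsigma>0$ be its smallest singular value.

Insert the given approximation of $u_R$ into Lemma~\ref{cdf} with $h=\sqrt\eps$. This produces a matrix of rank at most $2\varrho+1$ whose entries are within $(2q+3)\sqrt\eps$ of those of $A^{\otimes q}$. Take $q=\lfloor c'\ln(1/\eps)\rfloor$ with a sufficiently small $c'\le1/100$. For small $\eps$ we then have $2^q(2q+3)\sqrt\eps<\varsigma^q$, so the approximating matrix is invertible. Hence $2\varrho+1\ge2^q$, which proves the theorem.
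\end{proof}

\subsection{Networks}

In this subsection the constants in the lemmas are absolute. For a symmetric matrix $G$ of even order, the hafnian $\haf G$ is the sum over all perfect matchings of the product of the corresponding entries. Call $G$ \emph{admissible} if it is real and symmetric of even order, with zero diagonal and absolute row sums at most $6$.

\begin{lemma}\label{haf}
Let $m\ge2$ be even and $\delta\in(0,1/200]$. There are $J\le Cm\ln(1/\delta)$ and real numbers $w_{jl}$ with $\sum_{j,l}|w_{jl}|\le\delta^{-Cm}$ such that every admissible $G$ of order $m$ satisfies
\[
\Big|\haf G-\sum_{j,l=1}^Jw_{jl}\,\mathsf N_{I+(l\delta/J)G}\big(\tfrac jJ\mathbf 1\big)\Big|\le\frac18 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{haf}]
The function $\mathsf N$ is entire and non-constant, and $\mathsf N(s)+\mathsf N(-s)=1$. If it had no zero, it would omit both $0$ and $1$, contrary to Picard's theorem. Fix a zero $s_*\in\C$. Note that $\mathsf N'(s_*)\ne0$.

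By Lemma~\ref{complex}, the function
\[
H(s,\theta)=\int_{(-\infty,0]^m}\gamma_{I+\theta G}(y+s\mathbf 1)\,dy
\]
is holomorphic for $s\in\C$ and $|\theta|<1/24$, and $|H|\le2^{m/2}e^{m|s|^2}$. For real arguments it equals $\mathsf N_{I+\theta G}(s\mathbf 1)$. As in Lemma~\ref{holo}(ii), its Taylor series in $\theta$ is
\[
H(s,\theta)=\sum_{\mathbf n}\prod_e\frac{(\theta G_e)^{n_e}}{n_e!}\prod_{i=1}^m\mathsf N^{(\deg_{\mathbf n}i)}(s).
\]
At $s=s_*$, every multigraph with an isolated vertex contributes zero. The remaining multigraphs with $m/2$ edges are exactly the perfect matchings. Hence
\begin{equation}\label{leading}
[\theta^{m/2}]H(s_*,\theta)=\mathsf N'(s_*)^m\haf G .
\end{equation}

Apply Lemma~\ref{interp} in $s$ with nodes $j/J$, $\tau=1+|s_*|$, and $\rho=96\tau$. Apply it in $\theta$ with nodes $l\delta/J$, $\tau=\delta$, and $\rho=1/24$. Denote the Lagrange polynomials by $\ell_j$ and $\tilde\ell_l$. On these discs $|H|\le e^{Cm}$. So for $|\theta|\le\delta$,
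\[
\Big|H(s_*,\theta)-\sum_{j,l}H\big(\tfrac jJ,\tfrac{l\delta}J\big)\ell_j(s_*)\tilde\ell_l(\theta)\Big|\le2e^{Cm}\big(2^{-J}+12^J24^{-J}\big).
\]
Extracting the coefficient of $\theta^{m/2}$ multiplies this bound by at most $\delta^{-m/2}$. Let $w_{jl}$ be the real part of $\mathsf N'(s_*)^{-m}\ell_j(s_*)\,[\theta^{m/2}]\tilde\ell_l$. By \eqref{leading}, the error in the lemma is at most $e^{Cm}\delta^{-m/2}2^{-J}$. This is at most $1/8$ for a suitable $J\le Cm\ln(1/\delta)$. The second estimate in Lemma~\ref{interp} and Cauchy's estimate give the bound on the $w_{jl}$.
\end{proof}

\begin{lemma}\label{boolean}
Let $\delta\in(0,1/200]$ and $m\le d$, and let $R_\theta$, $\theta\in(0,\delta]$, be $d\times d$ correlation matrices. There is a Boolean circuit of size at most
\[
\Big(d+\ln(1/\delta)+\sup_\theta\cost(R_\theta,\delta^{Cm})\Big)^C
\]
with the following property. Its input is a nonempty set $S\subseteq\{1,\dots,d\}$. If $|S|\le m$ and there is an admissible integer matrix $G$ with $R_\theta[S]=I+\theta G$ for all $\theta$, then its output is $\haf G$.
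\end{lemma}

\begin{proof}[Proof of Lemma~\ref{boolean}]
It suffices to build a circuit for each even value of $|S|$. Lemma~\ref{haf} expresses $\haf G$, within $1/8$, through $J^2$ values $\mathsf N_{R_\theta}(b)$, where $b_i=j/J$ on $S$ and $b_i=\infty$ elsewhere. Let $\eps=\delta^{C'm}$. By Lemma~\ref{cdf} with $h=\sqrt\eps$, two prices known within $2\eps$ determine each of these values within $(m+6)\sqrt\eps$. For large $C'$ the total error is at most $1/4$, and rounding gives the integer $\haf G$.

The prices are supplied by networks $\Phi$ that attain $\cost(R_\theta,\eps)$ up to an additive $1$. After neurons that do not affect the output are deleted, $\Phi$ has at most $\M=\M(\Phi)$ neurons. Values and rounding errors are amplified by at most $(2+\M\B(\Phi))^{\M}$. So $\Phi$ can be evaluated within $\eps$ in fixed-point arithmetic with polynomially many bits in $\M+\ln\B(\Phi)+\ln(1/\eps)$. The rounded weights, evaluation points, and coefficients $w_{jl}$ are built into the circuit.
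\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Valiant's reduction \cite{Valiant}, in the linear-size form of \cite[Section~3]{Dell}, maps a 3-CNF formula with $n$ clauses in polynomial time to a square integer matrix $A$ of order $\mathcal O(n)$. It satisfies $\sum_{i,j}|A_{ij}|=\mathcal O(n)$, and its permanent is non-zero exactly when the formula is satisfiable.

View $A$ as a bipartite multigraph with edge weights $\pm1$. Replace each vertex of degree $q\ge1$ by a path on $2q-1$ vertices with edges of weight $1$, and attach its $q$ edges to the odd-numbered vertices of the path, one to each. This preserves the weighted number of perfect matchings. After padding with disjoint edges, we obtain a simple signed bipartite graph of maximum degree at most $3$ with $n'=\mathcal O(n)$ vertices on each side, where $n'$ depends only on $n$. Its signed adjacency matrix $G^*$ satisfies $\haf G^*\ne0$ exactly when the formula is satisfiable.

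A network may depend on the correlation matrix. We therefore need matrices $R_\theta$ that depend only on $n$, with the formula encoded in the set $S$.

\emph{Proof of (ii).} Let $m=2n'$ and $\delta=1/200$. Introduce one asset for each pair $(i,a)$, where $1\le i\le m$ and $a\in\{-1,0,1\}^m$ has $a_i=0$ and at most three non-zero entries. Then $d\le m(2m+1)^3$. With independent standard normal variables $\xi_{i,a}$ and $\zeta_{ij}$, put
\[
Z_{i,a}=\sqrt{1-\theta|a|_1}\,\xi_{i,a}+\sqrt\theta\Big(\sum_{j>i}a_j\zeta_{ij}+\sum_{j<i}|a_j|\zeta_{ji}\Big).
\]
The covariance $R_\theta$ of this vector is a correlation matrix with $R_\theta\succeq\frac12I$. Let $S$ consist of the pairs $(i,a)$ in which $a$ is the $i$th row of $G^*$. Then $R_\theta[S]=I+\theta G^*$.

Suppose that $\cost(R,\eps)\le Cd^C\eps^{-c}$. Lemma~\ref{boolean} then gives circuits for satisfiability of size $n^{\mathcal O(1)}2^{C'cn}$, with an absolute constant $C'$. For $c<c_0/C'$ this contradicts NETH.

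\emph{Proof of (i).} Here we need fewer assets. Let $2^q$ be the least power of two with $2^q\ge3n'$. The Bene\v s network with $2^q$ inputs is a layered graph with $2q+1$ layers of $2^q$ vertices and maximum degree at most $4$. Any bijection between its inputs and outputs is realized by vertex-disjoint paths of length $2q$, which can be found in polynomial time \cite[Section~3.2.1]{Leighton}.

Construct a signed graph as follows. Subdivide every edge of the Bene\v s network once. Add $n'$ left vertices and assign three inputs to each. Join each left vertex to each of its inputs by two paths of length two, whose first edges have weights $+1$ and $-1$ respectively. Add $n'$ right vertices and join each by an edge to three outputs of its own. All weights not specified are $1$. This graph depends only on $n$ and has $d=\mathcal O(n\ln n)$ vertices. Its degrees are at most $6$. Let $\tilde G$ be its signed adjacency matrix.

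Route the edges of $G^*$ along internally disjoint paths, starting each path with an edge of the correct sign. Let $S$ consist of the left and right vertices and the vertices of these paths. The subgraph induced by $S$ is obtained from $G^*$ by replacing each edge with a path of odd length $4q+3$. A perfect matching uses either both end edges of such a path or neither. In the first case the path contributes the sign of the original edge, and in the second case it contributes $1$. Hence $\haf\tilde G[S]=\haf G^*$.

Place the $d$ vertices at distinct points of a cube in $\Z^k$ of $\ell^1$-diameter at most $kd^{1/k}$. Put $\delta=\min\{1/200,\exp(-kd^{1/k})\}$. Then $R_\theta=I+\theta\tilde G\in\mathfrak R_d(k,2)$ for all $\theta\in(0,\delta]$. Lemma~\ref{boolean} with $m=d$ requires an accuracy with $\ln(1/\eps)=\mathcal O(d^{(k+1)/k})$. The bound in (i) would thus give circuits for satisfiability of size
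\[
n^{\mathcal O(1)}\exp\big(\mathcal O((n\ln n)^{\beta(k+1)/k})\big)=2^{o(n)},
\]
which contradicts NETH.
\end{proof}

\begin{remark}\normalfont
These proofs remove an asset by setting its spot price to zero. If arbitrary correlation matrices are allowed, part (ii) also holds on the cube $[1/6,1]^d$. To see this, add an asset driven by an independent standard normal $Z_0$ and replace each $Z_i$ by $\sqrt{1-\eta^2}Z_0+\eta Z_i$. Let $R'$ be the new correlation matrix. Then
\[
\partial_{b_0}\mathsf N_{R'}(0,b)=(2\pi)^{-1/2}\mathsf N_R(b/\eta),
\]
and this derivative is $(Cd/\eta)$-Lipschitz in $b_0$. Take $b_i=\eta j/J$ on $S$ and $b_i=1$ elsewhere, with $\eta^{-2}=C'n$. The assets outside $S$ then cause an error of at most $de^{-C'n/2}$. One more difference quotient and Lemma~\ref{cdf} recover the values needed in Lemma~\ref{boolean} from prices on $[1/6,1]^{d+1}$ known within $e^{-\mathcal O(n)}$.
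\end{remark}

\section{Discussion}

Spectral accuracy without curse of dimensionality requires neither independent assets nor a solution of low rank. For exponentially decaying correlations the rate is governed by the dimension $k$ of the lattice. Under NETH, the exponent $k/(k+1)$ is optimal, and no spectral bound holds for all correlation matrices.

The construction is deterministic and involves no sampling. It escapes Theorem~\ref{rank} by combining several shifted partitions of the assets, and by passing through a logarithm and an exponential. A network can compose these operations, whereas a tree-based tensor format is tied to one hierarchy of partitions.

The results have limitations. The constants are large, mainly because of the analytic continuation, and we make no claim about practical efficiency or about training. The power of $d$ grows with the number of common factors. Theorem~\ref{lower} is conditional, and it charges for the logarithm of the largest weight, so it does not address networks with arbitrarily large weights. The optimal rates for polynomially decaying correlations remain open.

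\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{interp}}

Let $\pi(z)=\prod_j(z-j\delta/J)$. By Hermite's formula, the interpolation error is
\[
\frac1{2\pi\ii}\oint\frac{\pi(z)g(w)}{\pi(w)(w-z)}\,dw ,
\]
taken over a circle whose radius we let increase to $\rho$. In the limit $|\pi(z)|\le(2\tau)^J$, $|\pi(w)|\ge(\rho/2)^J$, and $|w-z|\ge\rho/2$. This proves the first bound. For the second,
\[
\sum_j|\ell_j(z)|\le\Big(\frac{2\tau J}\delta\Big)^{J-1}\sum_{j=1}^J\frac1{(j-1)!\,(J-j)!}=\Big(\frac{4\tau}\delta\Big)^{J-1}\frac{J^{J}}{J!}\le\Big(\frac{12\tau}\delta\Big)^J .
\]
\hfill$\square$

\subsection{Proof of Lemma~\ref{quad}}

Partition $[-T,T]^{r+1}$ into at most $(CT/\delta)^{r+1}$ cubes of side $h\le\delta/(8\cdot12^r)$. On each cube replace $g$ by its tensor product interpolant with $J$ equispaced nodes in each direction. Define the weights by integrating the Lagrange basis against $\nu$. By Lemma~\ref{interp}, each univariate interpolation has norm at most $12^J$ and error at most $2X(4h/\delta)^J\le2X2^{-J}12^{-rJ}$. Telescoping over the directions bounds the error on each cube by $2(r+1)X2^{-J}$. The moduli of the weights sum to at most $12^{(r+1)J}|\nu|$. \hfill$\square$

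\subsection{Proof of Lemma~\ref{emulate}}

Put $Y=4SX$. By induction, the gates in layer $j$ are bounded by $Y^{3^j}$. Keep the affine gates, and replace each product by a multiplication network with accuracy $\eta'$ on a range twice as large as $Y^{3^m}$. An error $\theta\le1$ in one layer causes an error of at most $Y^{3^m+1}\theta+\eta'$ in the next. If the input errors are at most $\eta'$, the output error is therefore at most $(m+1)Y^{m(3^m+1)}\eta'$. It suffices to take $\ln(1/\eta')$ of order $C^m\ln(SX/\eta)$. Running the gates of each layer in parallel and composing the $m$ layers gives the stated bounds, after enlarging $C$. \hfill$\square$

\subsection{Proof of Lemma~\ref{univariate}}

Let the intervals be $[y_{j-1},y_j]$, $1\le j\le q$. The projection $\pi_j$ of $\R$ onto the $j$th interval is a network with two neurons, and
\[
g(y)=g(y_0)+\sum_{j=1}^q\big(g(\pi_j(y))-g(y_{j-1})\big).
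\]
Rescale the $j$th interval to $[-\frac12,\frac12]$. The $n$th Taylor coefficient of $g$ in the rescaled variable is at most $2^{-n}X$. A Taylor polynomial of degree $n\le C\ln(3qX/\eta)$ therefore has error at most $\eta/(2q)$. It is computed by an arithmetic circuit of size $\mathcal O(n^2)$ with $\mathcal O(1+\ln n)$ layers. Apply Lemma~\ref{emulate} with accuracy $\eta/(2q)$ to each of these circuits and add the results. \hfill$\square$

\end{document}
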